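\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}

\title[Hopf--Galois structures for almost simple groups]{Quasisimple subgroups of holomorphs, and Hopf--Galois structures for all almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a transitive subgroup of the holomorph of a finite group. Let $E\le G$ be quasisimple, with $|G:E|$ at most the least index of a proper subgroup of $E$. We prove that, apart from an exception involving $\PSL_2(7)$, the group $E$ is a normal subgroup of the group of left translations or of the group of right translations. The bound on the index is sharp. We deduce a parametrization of the Hopf--Galois structures on every separable extension whose normal closure has almost simple Galois group. For Galois extensions in which the socle has prime index, we count the structures of every type. This answers two questions of Tsang.
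\end{abstract}

\maketitle

\section{Introduction}

All groups are finite. Let $L/F$ be a finite separable field extension, let $G$ be the Galois group of its normal closure, and let $H\le G$ be the subgroup fixing $L$. By Greither and Pareigis \cite{GP}, the Hopf--Galois structures on $L/F$ correspond bijectively to the regular subgroups $N$ of $\Sym(G/H)$ normalized by $G$. The isomorphism class of $N$ is the \emph{type} of the structure. If $L/F$ is Galois, we write $e(G,N)$ for the number of structures of type $N$.

The \emph{holomorph} $\Hol(N)$ consists of the \emph{affine} permutations $x\mapsto a\theta(x)$ of $N$, where $a\in N$ and $\theta\in\Aut(N)$. It contains the groups $N_\ell$ and $N_r$ of left and right translations, and it is the normalizer of $N_\ell$ in $\Sym(N)$. So the Hopf--Galois structures on $L/F$ also correspond to the group laws on the set $G/H$, with identity $H$, for which $G$ acts affinely. We call such laws \emph{compatible}. For $H=1$ they are the skew brace structures with multiplicative group $G$.

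We identify a non-abelian simple group $A$ with $\Inn(A)$. A group $G$ is \emph{almost simple with socle $A$} if $A\le G\le\Aut(A)$. We write $\bar u$ for the image of $u\in\Aut(A)$ in $\Out(A)$.

\subsection*{Previous results}
A Galois extension has exactly two Hopf--Galois structures if its group is non-abelian simple (Carnahan--Childs \cite{CC} and Byott \cite{By04}), or more generally quasisimple (Tsang \cite{TsQS}). The numbers $e(S_n,N)$ are known by \cite{CC,TsSn}.

The best general results that we know for almost simple groups are due to Tsang \cite{TsAS}. They concern Galois extensions in which $|G:A|$ is a prime $p$.
\begin{itemize}
\item If $e(G,N)\ne0$ and $N$ is not perfect, then $N\cong A\times C_p$ or $N$ is almost simple with socle $A$.
\item If $e(G,N)\neq0$ and $N$ is perfect, then $N$ is a quasisimple cover of $A$, and further necessary conditions hold.
\item The number $e(G,A\times C_p)$ is known. So is $e(G,G)$, provided that $\Aut(G)$ has only one subgroup isomorphic to $G$ \cite{TsMH}.
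\end{itemize}
Two questions are left open in \cite{TsAS}: can a perfect $N$ occur, and which almost simple $N$ occur?

For non-normal extensions, it is shown in \cite{GP} that there is no structure in degree $n\ge5$ when $G$ is $A_n$ or $S_n$. Byott \cite{By24} studied insolvable transitive subgroups of $\Hol(N)$ when $N$ and the point stabilizers are solvable. His basic example is $\PSL_2(7)\le\Hol(C_2^3)$. This example also underlies the recent construction \cite{DFT} of an insolvable $G$ and a solvable $N$ with $e(G,N)\ne0$.

\subsection*{New results}
Let $P(E)$ denote the least index of a proper subgroup of $E$.

\begin{main}\label{A}
Let $N$ be a finite group and let $G\le\Hol(N)$ be transitive. Suppose that $G$ has a quasisimple subgroup $E$ with $|G:E|\le P(E)$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $E$ is a normal subgroup of exactly one of $N_\ell$ and $N_r$.
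\item[(ii)] $E/Z(E)\cong\PSL_2(7)$, and the orbits of $E$ have length $8$ or $16$.
\end{enumerate}
In particular, {\rm(i)} holds whenever $G$ is regular.
\end{main}

The bound $P(E)$ cannot be replaced by $P(E)+1$, even for regular $G$ (Example~\ref{sharp}). The hypothesis holds for all quasisimple groups, so the theorem contains the results of \cite{By04,TsQS}. It holds for all almost simple groups, by (C1) below. By \cite[Table 5.2.A]{KL}, it also holds for $G=\GL_n(q)$ with $n\ge2$ and $(n,q)\ne(2,2),(2,3),(2,9)$. Thus the type of every Hopf--Galois structure on such a $\GL_n(q)$-extension has a normal subgroup isomorphic to $\SL_n(q)$.

Now let $L/F$, $G$, $H$ be as above, with $G$ almost simple with socle $A$. Let $L_0\subseteq L$ be the fixed field of $AH$. An \emph{admissible pair} $(R,\alpha)$ consists of
\begin{itemize}
\item a group $R$ given by a compatible law on the set $G/AH$, that is, a Hopf--Galois structure on $L_0/F$, and
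\item a homomorphism $\alpha\colon G\to\Aut(A)$ with $\alpha(A)=1$ and $\alpha(h)=h$ for all $h\in H$,
\end{itemize}
such that the map
\[
c_\alpha\colon R\to\Out(A),\qquad gAH\mapsto\overline{g\,\alpha(g)^{-1}}
\]
is a homomorphism. The conditions on $\alpha$ ensure that $c_\alpha$ is well defined.

\begin{main}\label{B}
Let $G$ be any almost simple group, with socle $A$.
\begin{enumerate}
\item[(a)] If $A\cap H\ne1$, then $L/F$ has no Hopf--Galois structure, unless $G\cong\PSL_2(7)$ and $[L:F]=8$. In that case it has exactly two, both of type $C_2^3$.
\item[(b)] If $A\cap H=1$, there is a two-to-one map from the Hopf--Galois structures on $L/F$ onto the admissible pairs. Both structures over $(R,\alpha)$ have type
\[
D(R,\alpha)=\{(u,y)\in\Aut(A)\times R:\ \bar u=c_\alpha(y)\}.
\]
\end{enumerate}
\end{main}

This reduces the problem to the extension $L_0/F$, which has degree at most $|\Out(A)|$ and solvable normal closure. In the setting of \cite{TsAS} the answer is completely explicit.

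\begin{main}\label{C}
Let $G$ be almost simple with socle $A$ of prime index $p$. Fix $\sigma\in G\setminus A$ and put
\[
\mathcal T=\{t\in\Aut(A):t^p=1,\ [\sigma,t]\in A\},\qquad
N_t=\begin{cases}A\times C_p&\text{if }t\in\sigma A,\\ \langle A,\sigma t^{-1}\rangle&\text{otherwise.}\end{cases}
\]
Then for every group $N$ we have
\[
e(G,N)=2\cdot\#\{t\in\mathcal T:N_t\cong N\}.
\]
In particular, there are $2|\mathcal T|$ structures in all, and none has perfect type. If $N$ is also almost simple with socle $A$ of index $p$, then
\[
e(G,N)\,|\Aut(N)|=e(N,G)\,|\Aut(G)|.
\]
\end{main}

Theorem~\ref{C} answers both questions of \cite{TsAS} and removes the extra hypothesis of \cite{TsMH}. It also explains the symmetry $e(G,N)=e(N,G)$ observed in \cite{TsAS} for $A=A_6$. Finally, we describe the perfect types for arbitrary index.

\begin{main}\label{D}
Let $G$ be almost simple with socle $A$, and let $s$ be the number of complements to $A$ in $G$. Every perfect group $N$ with $e(G,N)\ne0$ has the form $A\times R$ with $R$ perfect. For every perfect group $R$ we have
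\[
e(G,A\times R)=2s\cdot e(G/A,R).
\]
\end{main}

In contrast with the case of prime index, perfect types do occur for some non-simple $G$ (Example~\ref{O8}).

\subsection*{Methods}
We use several ideas from earlier work. The two homomorphisms $\lambda,\rho$ below come from \cite{CC,TsMH}. Passing to characteristically simple quotients, and applying Guralnick's theorem to them, comes from \cite{By04}. Szep's conjecture was applied in this subject in \cite{TsQS}. Working with transitive subgroups follows \cite{By24}.

To these we add an index hypothesis that survives induction, a fixed-point count that replaces bounds on degrees of representations, and a theorem of Guralnick and Navarro on cosets. The proofs depend on the classification of finite simple groups, and they use no computer calculation.

\section{Preliminaries}

\subsection{Quoted results}
In (C1)--(C5), $A$ is a non-abelian simple group.

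\begin{enumerate}
\item[(C1)] $\Out(A)$ is solvable, and $|\Out(A)|<P(A)$. See \cite[Chapter 5]{KL} and \cite[Lemma 8]{HT}.

\item[(C2)] \cite[Theorem 5.1.4]{KL} One of the following holds for the Schur multiplier of $A$.
\begin{enumerate}
\item[(a)] It has order at most $4$.
\item[(b)] It is cyclic of order dividing $n$, and $A$ is $\PSL_n(q)$ or $\PSU_n(q)$ with $n\ge5$.
\item[(c)] It is $C_6$ (for $A_6$, $A_7$, $\Omega_7(3)$, $\mathrm{Suz}$, $\mathrm{Fi}_{22}$), $C_{12}$ (for $M_{22}$), $C_2\times C_6$ (for $\PSU_6(2)$, ${}^2E_6(2)$), $C_3\times C_{12}$ (for $\PSU_4(3)$), or $C_4\times C_{12}$ (for $\PSL_3(4)$).
\end{enumerate}

\item[(C3)] (Guralnick \cite{Gu}) The transitive actions of $A$ of prime power degree greater than $1$ are among the following: $A_n$ on $n$ points; $\PSL_n(q)$ on projective points or hyperplanes; $\PSL_2(11)$ or $M_{11}$ on $11$ points; $M_{23}$ on $23$ points; and $\PSU_4(2)$ on $27$ points.

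For a given group and degree the action is unique, except for $\PSL_n(q)$ with $n\ge3$ and for $\PSL_2(11)$. These have two actions, on the points and on the blocks of a symmetric design. So the group and the degree always determine the permutation character.

\item[(C4)] (Guralnick--Navarro \cite{GN}) If $M\trianglelefteq X$ and all elements of a coset $xM$ are conjugate in $X$, then $M$ is solvable. In particular, no coset of $A$ in $\Aut(A)$ lies in a single conjugacy class.

\item[(C5)] (Szep's conjecture, proved by Fisman--Arad \cite{FA}) $A$ is not the product of two subgroups that both have non-trivial centre.
\end{enumerate}

\subsection{Affine maps}
For $g\in\Hol(N)$ define $\lambda_g,\rho_g\in\Aut(N)$ by
\[
g(x)=g(1)\,\lambda_g(x)=\rho_g(x)\,g(1).
\]
Then $\lambda,\rho\colon\Hol(N)\to\Aut(N)$ are homomorphisms, with kernels $N_\ell$ and $N_r$ respectively. Writing $\ell_x$ for left translation by $x$, we have
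\begin{equation}\label{basic}
\rho_g(x)=g(1)\lambda_g(x)g(1)^{-1},\qquad g\,\ell_x\,g^{-1}=\ell_{\rho_g(x)}.
\end{equation}
Replacing $N$ by its opposite group preserves $\Hol(N)$ and interchanges $\lambda$ and $\rho$. We say that a subgroup $E$ \emph{acts by translations} if $\lambda(E)=1$ or $\rho(E)=1$.

Until the end of the proof of Theorem~\ref{A} we assume:
\begin{equation}\tag{H}
G\le\Hol(N)\text{ is transitive},\qquad E\le G\text{ is quasisimple},\qquad |G:E|\le P(E).
\end{equation}
Put $Z=Z(E)$, $A=E/Z$ and $P=P(E)$. We use the following elementary facts.

\begin{enumerate}
\item[(E1)] Proper normal subgroups of $E$ are central, and $UZ\ne E$ for every proper subgroup $U$. Hence every non-trivial quotient of $E$ is quasisimple, has order divisible by $|A|$, and has the same value of $P$. Also $P\ge5$.
\item[(E2)] An action of $E$ on at most $P$ points that has a fixed point is trivial. Hence $E$ is normal in any group in which it has index at most $P$. In particular $E\trianglelefteq G$.
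\item[(E3)] The orbits of a normal subgroup of a transitive permutation group have equal length. So such a subgroup is trivial if it fixes a point.
\item[(E4)] If $M\trianglelefteq N$, the automorphisms of $N$ that are trivial on $M$ and on $N/M$ form an abelian group. So if $\lambda(E)$ is trivial on $M$ and on $N/M$, then $\lambda(E)=1$.
\item[(E5)] For a prime $r$, an $r'$-group acting affinely on an $\mathbb F_r$-vector space fixes a point, namely the barycentre of an orbit.
\end{enumerate}

Call a subgroup $M\le N$ \emph{invariant} if it is normal in $N$ and stable under $\lambda(G)$. For normal subgroups, stability under $\lambda(G)$ and under $\rho(G)$ are equivalent. Characteristic subgroups of invariant subgroups are invariant.

If $M$ is invariant, then $G$ acts affinely and transitively on $N/M$. If $E$ acts non-trivially on $N/M$, then the images of $G$ and $E$ in $\Hol(N/M)$ satisfy (H). If $E$ acts trivially on $N/M$, then $E$ lies in the setwise stabilizer $G_M$ of $M$. This stabilizer acts affinely and transitively on $M$, and $E$ acts non-trivially on $M$ by (E3). So the images of $G_M$ and $E$ in $\Hol(M)$ satisfy (H). In both cases the new maps $\lambda,\rho$ are induced by the old ones.

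\begin{lem}\label{mult}
We have $|Z|\le\max(48,P)$ and $|Z|P<|A|$. If two subgroups of $Z$ intersect trivially, then one of them is cyclic.
\end{lem}

\begin{proof}
The group $Z$ is a quotient of the Schur multiplier of $A$, so we can use (C2). In case (b), permutation matrices give an embedding $A_n\le A$. As $A$ embeds in $S_P$, we get $|Z|\le n\le P$. This proves the first inequality.

For the second, we need a proper subgroup of $A$ of order greater than $|Z|$. In case (a), take a Sylow subgroup for a prime divisor of $|A|$ that is at least $5$. In case (b), take $A_{n-1}$. In case (c), take a Sylow $2$-subgroup. It has order $8$ for $A_6$ and $A_7$, and order at least $64$ for the other groups.

Finally, $Z$ has at most one non-cyclic Sylow subgroup, and such a subgroup has rank $2$. Let $r$ be the corresponding prime. A non-cyclic subgroup of $Z$ contains every element of order $r$. A subgroup meeting it trivially is therefore an $r'$-group, and so is cyclic.
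\end{proof}

\begin{lem}\label{inner}
Let $S=T^m$ with $T$ non-abelian simple, and suppose that $|S|$ divides $|G|$. Then every homomorphism $E\to\Aut(S)$ has image in $\Inn(S)$.
\end{lem}

\begin{proof}
We have $\Aut(S)=\Aut(T)^m\rtimes S_m$. Suppose that $E$ has non-trivial image in $S_m$. Then $m\ge P\ge5$ and $|A|$ divides $m!$. The order of $T$ is divisible by $4$ and by an odd prime $r$, while $v_2(m!)\le m-1$ and $v_r(m!)\le(m-1)/2$. Since $|T|^m$ divides $|G|$, we obtain
\[
|Z|\,|G:E|=|G|/|A|\ \ge\ 2^{m+1}3^{(m+1)/2}\ >\ 3^{m+1}\ >\ m\cdot\max(48,m).
\]
This contradicts Lemma~\ref{mult}, because $|G:E|\le P\le m$. So the image of $E$ lies in $\Aut(T)^m$. It lies in $\Inn(T)^m$ because $E$ is perfect and $\Out(T)$ is solvable.
\end{proof}

\section{Characteristically simple groups}

\begin{lem}\label{abelian}
Assume {\rm(H)}. If $N$ is an elementary abelian $r$-group on which $\lambda(G)$ acts irreducibly, then $r=2$ and $E\cong\PSL_2(7)$.
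\end{lem}

\begin{proof}
As $E$ is non-abelian, $\lambda(E)\ne1$. The fixed space of $\lambda(E)$ is invariant, so it is zero. By (E5) and (E3), $Z$ is an $r$-group. Thus $\lambda(Z)$ has a non-zero fixed space, and $\lambda(Z)=1$ by irreducibility. So $Z$ consists of translations commuting with $E$. These are translations by vectors fixed by $\lambda(E)$. Hence $Z=1$ and $E$ is simple.

The orbits of $E$ have a common length $r^k>1$. By (C3), they all afford the same permutation character $\pi$. An element $e\in E$ therefore fixes exactly $\pi(e)|N|/r^k$ points of $N$. Its fixed set is empty or an affine subspace, so
\begin{equation}\label{power}
\pi(e)\in\{0,1,r,\dots,r^{k-1}\}\qquad\text{for all }e\in E\setminus\{1\}.
\end{equation}
If $k=1$, then $E$ acts on an orbit as a regular group or a Frobenius group of prime degree. This is impossible for a non-abelian simple group. We go through the remaining cases of (C3).

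\emph{$E=A_n$ with $n=r^k$.} A $3$-cycle fixes $n-3\ge2$ points. So $r$ divides $n-3$, and $r=3$. But then $n-3$ is even, contrary to \eqref{power}.

\emph{$E=\PSU_4(2)$ with $r^k=27$.} An element $e$ of order $5$ has $\pi(e)\equiv2\pmod5$. Hence $\pi(e)\notin\{0,1,3,9\}$, contrary to \eqref{power}.

\emph{$E=\PSL_n(q)$ with $n\ge3$.} A transvection fixes exactly $b=(q^{n-1}-1)/(q-1)>1$ projective points. As $r^k=qb+1$, the prime $r$ does not divide $b$, contrary to \eqref{power}.

\emph{$E=\PSL_2(q)$ with $q+1=r^k$ and $q\ge4$.} A non-trivial diagonal element fixes exactly two projective points, so $r=2$. The prime power $q=2^k-1$ is then a prime. An element $u$ of order $q$ has $\pi(u)=1$, so the fixed space of $\lambda_u$ has codimension $k$. Now $\lambda_u$ has an eigenvalue that is a primitive $q$th root of unity, and $u$ is conjugate to $(q-1)/2$ of its powers. Therefore $\lambda_u$ has at least $(q-1)/2$ distinct eigenvalues other than $1$. This gives $2^{k-1}-1\le k$. Hence $k\le3$ and $q=7$.
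\end{proof}

\begin{lem}\label{nonabelian}
Assume {\rm(H)}. If $N=T^m$ with $T$ non-abelian simple, then $E$ acts by translations.
\end{lem}

\begin{proof}
Identify $N$ with $\Inn(N)$. By \eqref{basic} we have $g(1)=\rho_g\lambda_g^{-1}$, so transitivity gives
\begin{equation}\label{cover}
N=\{\rho_g\lambda_g^{-1}:g\in G\}.
\end{equation}
Put $E_1=\lambda(E)$ and $E_2=\rho(E)$, and suppose that both are non-trivial. They lie in $N$ by Lemma~\ref{inner}. Some projection of $E_1$ to $T$ is non-trivial, so $|T|\ge|A|$. On the other hand, $|N|\le|G|\le|A||Z|P<|A|^2$. Hence $m=1$ and $N$ is simple.

Let $K_1=E\cap\ker\lambda$ and $K_2=E\cap\ker\rho$. These are normal in $G$ and contained in $Z$. They intersect trivially because $Z(N)=1$. Also
\begin{equation}\label{index}
|N:E_i|\le|G|\,|K_i|/|E|\le P\,|K_i|\qquad(i=1,2).
\end{equation}

\emph{Case 1: $K_i=1$ for some $i$.} By \eqref{index} and (E2), $E_i$ is normal in $N$. So $E\cong E_i=N$ is simple, and both $\lambda$ and $\rho$ restrict to isomorphisms $E\to N$. Thus there is $\varphi\in\Aut(N)$ with $\rho_e=\varphi\lambda_e\varphi^{-1}$ for all $e\in E$. For $g\in G$ and $e\in E$ we get
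\[
\rho_g\rho_e\rho_g^{-1}=\varphi\lambda_{geg^{-1}}\varphi^{-1}
=(\varphi\lambda_g\varphi^{-1})\,\rho_e\,(\varphi\lambda_g\varphi^{-1})^{-1}.
\]
Since $N$ has trivial centralizer in $\Aut(N)$, it follows that $\rho_g=\varphi\lambda_g\varphi^{-1}$ for all $g\in G$. Now \eqref{cover} becomes
\[
\varphi^{-1}N=\{\lambda_g\varphi^{-1}\lambda_g^{-1}:g\in G\}.
\]
This contradicts (C4).

\emph{Case 2: $K_1\ne1$ and $K_2\ne1$.} The groups $\lambda(K_2)\cong K_2$ and $\rho(K_1)\cong K_1$ are central in $E_1$ and $E_2$ respectively. So both $E_1$ and $E_2$ have non-trivial centre. By Lemma~\ref{mult} and symmetry, we may assume that $K_1$ is cyclic.

Put $X=\lambda(G)$, $Y=\rho(G)$ and $\Gamma=NX=NY\le\Aut(N)$. We have $N\not\le X$, since otherwise $E_1$ would be normal in $N$. So $\Gamma$ acts faithfully on $\Sigma=\Gamma/X$. The group $N$ is transitive on $\Sigma$, and so is $Y$ by \eqref{cover}.

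The group $C=\rho(K_1)$ is cyclic and normal in $Y$, so all its subgroups are normal in $Y$. By (E3), $C$ is semiregular on $\Sigma$. Let $\Delta$ be an orbit of $E_2$ on $\Sigma$. It is a union of $C$-orbits, each of length $|K_1|>1$, and $E_2$ permutes these transitively. If $U$ is the stabilizer in $E_2$ of a point of $\Delta$, then the number of these $C$-orbits is $|E_2:UC|$. Since $U$ is proper and $C$ is central, this number is at least $P$ by (E1). Using \eqref{index}, we obtain
\[
P|K_1|\le|\Delta|\le|\Sigma|=|N:N\cap X|\le|N:E_1|\le P|K_1|.
\]
Equality holds throughout. So $N\cap X=E_1$ and $E_2$ is transitive on $\Sigma$. Hence $N=E_2E_1$, which contradicts (C5).
\end{proof}

\section{Proof of Theorem \ref{A}}

Call the action \emph{reduced} if $E$ acts non-trivially on $N/M$ for every proper invariant subgroup $M$.

\begin{prop}\label{reduced}
Assume {\rm(H)}, and suppose that the action is reduced. Then either $E$ acts by translations, or $A\cong\PSL_2(7)$ and $N$ is a $2$-group.
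\end{prop}

\begin{proof}
We use induction on $|N|$. If the only invariant subgroups are $1$ and $N$, then $N$ is characteristically simple, and Lemma~\ref{abelian} or Lemma~\ref{nonabelian} applies.

Otherwise, let $W$ range over the minimal non-trivial invariant subgroups. Each $W$ is proper and characteristically simple. The action on $N/W$ satisfies (H) and is reduced. By induction, one of the following two cases holds.

\medskip
\emph{Case 1: for some $W$, the group $E$ acts on $N/W$ by translations.}
By symmetry we may assume that $\lambda(E)$ is trivial on $N/W$. By (E4), it suffices to show that $\lambda(E)$ is trivial on $W$. Suppose that it is not.

Let $K$ be the kernel of the affine action of $E$ on $N/W$. Then $K\le Z$ and $K\trianglelefteq G$. As $E/K$ is semiregular on $N/W$, we have $|N/W|\ge|E:K|$. Hence
\begin{equation}\label{small}
|W|\le|G|/|E:K|\le P|K|<|A|.
\end{equation}
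If $K=1$, then $\lambda(E)$ is trivial on $W$ by (E2). If $W$ is non-abelian, the same follows from Lemma~\ref{inner} and \eqref{small}. So $K\ne1$, and $W$ is an elementary abelian $r$-group for some prime $r$.

Since $\lambda_e(x)\in xW$ and $W$ is abelian, we have
\begin{equation}\label{commute}
\lambda_e(xwx^{-1})=x\lambda_e(w)x^{-1}\qquad(e\in E,\ x\in N,\ w\in W).
\end{equation}
So the fixed subgroups $C_W(\lambda(E))$ and $C_W(\lambda(K))$ are normal in $N$. They are invariant, because $E$ and $K$ are normal in $G$. By the minimality of $W$, we get $C_W(\lambda(E))=1$. The group $K$ acts affinely on the set $W$, so $K$ is an $r$-group by (E5) and (E3). Thus $C_W(\lambda(K))\ne1$, and $\lambda(K)$ is trivial on $W$ by minimality.

Take $1\ne z\in K$. For $x\in N$ and $e\in E$, write $\lambda_e(x)=xw$ with $w\in W$. Since $z$ commutes with $e$,
\[
\lambda_e\bigl(\lambda_z(x)x^{-1}\bigr)=\lambda_z(xw)(xw)^{-1}=\lambda_z(x)x^{-1}.
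\]
So $\lambda_z(x)x^{-1}\in C_W(\lambda(E))=1$ for all $x$. Hence $\lambda_z=1$, and $z=\ell_v$ for some $1\ne v\in W$.

Since $z$ is central in $E$, \eqref{basic} gives $\rho_e(v)=v$, that is, $\lambda_e(v)=e(1)^{-1}v\,e(1)$ for all $e\in E$. So the $\lambda(E)$-orbit of $v$ consists of $N$-conjugates of $v$. By \eqref{commute}, the stabilizer $\{e\in E:\lambda_e(v)=v\}$ fixes every point of this orbit, and it is therefore normal in $E$. It is proper because $C_W(\lambda(E))=1$, so it is central. The orbit of $v$ thus has at least $|A|$ elements, contrary to \eqref{small}.

\medskip
\emph{Case 2: $A\cong\PSL_2(7)$, and $N/W$ is a $2$-group for every $W$.}
Suppose that $N$ is not a $2$-group. Then no $W$ is a $2$-group, so $O_2(N)=1$. Fix one $W$.

Here $P=7$ and $|Z|\le2$. As $E$ acts non-trivially on $N/W$, the order of $N/W$ is divisible by $8$. So $|W|$ divides $42j$, where $j=|G:E|\le7$. Thus $W$ is elementary abelian of order $3$, $5$, $7$, $9$ or $49$, or it is non-abelian simple of order at most $294$. Consequently $\Out(W)$ is cyclic, $\GL_2(3)$ or $\GL_2(7)$. Its Sylow $2$-subgroups are cyclic or semidihedral, so each of its $2$-subgroups is generated by two elements.

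The $2$-group $N/WC_N(W)$ embeds in $\Out(W)$. The preimage $M$ in $N$ of its Frattini subgroup is therefore an invariant subgroup of index at most $4$. So $E$ acts trivially on $N/M$, and $M=N$ because the action is reduced. Hence $N=WC_N(W)$.

If $W$ is non-abelian, then $N=W\times C_N(W)$. If $W$ is abelian, it is central, and $N$ is the direct product of $W$ and a Sylow $2$-subgroup. In both cases $O_2(N)\cong N/W\ne1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We show by induction on $|N|$ that either $E$ acts by translations, or $A\cong\PSL_2(7)$ and the orbits of $E$ have $2$-power length. For reduced actions this follows from Proposition~\ref{reduced} and (E3).

Otherwise, $E$ acts trivially on $N/M$ for some proper invariant subgroup $M$. Then both $\lambda(E)$ and $\rho(E)$ are trivial on $N/M$. Apply the inductive hypothesis to the action of $G_M$ on $M$. If $\lambda(E)$ or $\rho(E)$ is trivial on $M$, then it is trivial on $N$ by (E4). If not, then $A\cong\PSL_2(7)$ and the orbits of $E$ on $M$ have $2$-power length. By (E3), so do all its orbits. This completes the induction.

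In the exceptional case the orbit length divides $336$ and is at least $7$, so (ii) holds. Otherwise, say $E\le N_\ell$. Then $|N_\ell:E|\le|G:E|\le P$, so $E\trianglelefteq N_\ell$ by (E2). Finally, $E$ cannot lie in both $N_\ell$ and $N_r$, since their intersection is abelian.
\end{proof}

\begin{ex}\label{sharp}
Let $n\ge6$ be even, let $N=A_{n+1}$, and let $C$ be generated by an $(n+1)$-cycle. Then $N=A_nC$ and $A_n\cap C=1$. So $G=A_n\times C$ acts regularly on $N$ by the affine maps $x\mapsto axc^{-1}$, a standard construction (see \cite{BC}). The subgroup $E=A_n$ has index $n+1=P(E)+1$ in $G$, but $N$ has no normal subgroup isomorphic to $E$.
\end{ex}

\section{Proof of Theorem \ref{B}}

Let $\Omega=G/H$ with base point $\omega=H$, and let $\Omega_0=G/AH$ with base point $\omega_0=AH$. We regard $\Omega_0$ as the set of $A$-orbits on $\Omega$. The action of $G$ on $\Omega$ is faithful. By (C1), Theorem~\ref{A} applies with $E=A$ to every group $N=(\Omega,\cdot)$ given by a compatible law.

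\subsection*{Part (a)}
Suppose that $A\cap H\ne1$ and that a compatible law exists. As $A$ is not semiregular, Theorem~\ref{A}(ii) holds. So $G$ is $\PSL_2(7)$ or $\PGL_2(7)$. The orbits of $A$ have length $8$, because $16\nmid168$, and $|N|$ divides $8|G:A|$.

The kernel of the action of $G$ on the Frattini quotient of $N$ via $\lambda$ is a normal $2$-subgroup, so it is trivial. Thus $G$ embeds in $\GL_d(2)$, where $d\le4$ is the rank of that quotient. Now $\PGL_2(7)$ has elements of order $8$ and $\GL_4(2)$ has none. Hence $G=\PSL_2(7)$, $|N|=8$ and $d=3$. So $N\cong C_2^3$.

It remains to count the structures in this case. The group $H^1(\GL_3(2),\mathbb F_2^3)$ is well known to have order $2$. So the translation subgroup of $\AGL_3(2)$ has $16$ complements. Eight of them are point stabilizers. The other eight have no fixed point, and they are transitive because $P(\PSL_2(7))=7$.

In $S_8$, the regular subgroups $C_2^3$ form one conjugacy class, of size $8!/|\AGL_3(2)|=30$. The transitive subgroups $\PSL_2(7)$ form one class, of size $8!/|\PGL_2(7)|=120$. Each of the latter therefore normalizes $30\cdot8/120=2$ of the former.

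\subsection*{Part (b)}
Suppose that $A\cap H=1$. The orbits of $A$ have length $|A|$, so Theorem~\ref{A}(i) holds. Thus every compatible law satisfies exactly one of $\lambda(A)=1$ and $\rho(A)=1$. Passing to the opposite law interchanges these conditions and preserves the type. It therefore suffices to give a bijection between the compatible laws with $\lambda(A)=1$ and the admissible pairs, and to identify the types.

For any homomorphism $\alpha\colon G\to\Aut(A)$ with $\alpha(A)=1$ and $\alpha(h)=h$ for $h\in H$, there is a well-defined map
\[
\Phi_\alpha\colon\Omega\to\Aut(A)\times\Omega_0,\qquad g\omega\mapsto(g\alpha(g)^{-1},\,g\omega_0).
\]
For $a\in A$ we have $\Phi_\alpha(ag\omega)=(ag\alpha(g)^{-1},g\omega_0)$. Hence $\Phi_\alpha$ is a bijection from $\Omega$ onto the set $D=\{(u,y):\bar u=c_\alpha(y)\}$. It carries the action of $G$ on $\Omega$ to the action
\begin{equation}\label{action}
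g\cdot(u,y)=(g\,u\,\alpha(g)^{-1},\,gy).
\end{equation}

\emph{From laws to pairs.} Let $N=(\Omega,\cdot)$ be compatible, with $\lambda(A)=1$. By Theorem~\ref{A}, the map $a\mapsto a\omega$ identifies $A$ with a normal subgroup of $N$. Its cosets are the $A$-orbits. By \eqref{basic}, $\rho_g$ preserves this subgroup and acts on it as $g\in\Aut(A)$. So the subgroup is invariant, and $R=N/A$ gives a compatible law on $\Omega_0$.

Define $\alpha(g)=\lambda_g|_A$. This is a homomorphism with $\alpha(A)=1$. For $h\in H$ we have $\lambda_h=\rho_h$, so $\alpha(h)=h$. By \eqref{basic}, conjugation by the element $g\omega$ of $N$ induces the automorphism $g\alpha(g)^{-1}$ of $A$. Thus $c_\alpha$ is the homomorphism $N/A\to\Out(A)$ induced by conjugation, and $(R,\alpha)$ is admissible.

Moreover, both coordinates of $\Phi_\alpha$ are homomorphisms on $N$. So $\Phi_\alpha\colon N\to D(R,\alpha)$ is an isomorphism. In particular, the pair $(R,\alpha)$ determines the law.

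\emph{From pairs to laws.} Let $(R,\alpha)$ be admissible. Then $D=D(R,\alpha)$ is a subgroup of $\Aut(A)\times R$. Transport its law to $\Omega$ by $\Phi_\alpha$; the identity element is $\omega$. Each map \eqref{action} is an affine permutation of $\Aut(A)\times R$ that preserves $D$, so it restricts to an affine permutation of $D$. Hence the law is compatible.

An element $a\in A$ acts as left translation by $(a,\omega_0)$, so $\lambda(A)=1$. The quotient law on $\Omega_0$ is that of $R$. Finally, \eqref{action} gives $\lambda_g(a,\omega_0)=(\alpha(g)a\alpha(g)^{-1},\omega_0)$. So the pair attached to this law is $(R,\alpha)$. \qed

\section{Galois extensions}

In this section $H=1$. We put $Q=G/A\le\Out(A)$ and regard $\alpha$ as a homomorphism $Q\to\Aut(A)$.

\begin{proof}[Proof of Theorem~\ref{C}]
The holomorph of a group of order $p$ has a unique subgroup of order $p$, namely the group of translations. So the only compatible law on $Q=\langle\bar\sigma\rangle$ is its given group law.

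A homomorphism $\alpha\colon Q\to\Aut(A)$ amounts to an element $t=\alpha(\bar\sigma)$ with $t^p=1$, and then $c_\alpha(\bar\sigma^i)=\bar\sigma^i\bar t^{-i}$ for all integers $i$. If $\bar\sigma$ and $\bar t$ commute, this is a homomorphism. Conversely, if it is a homomorphism, then $\bar\sigma^2\bar t^{-2}=(\bar\sigma\bar t^{-1})^2$, so they commute. The admissible pairs thus correspond to the elements of $\mathcal T$.

If $\bar t=\bar\sigma$, then $c_\alpha$ is trivial and $D(Q,\alpha)\cong A\times C_p$. Otherwise $c_\alpha$ is injective, and the first projection maps $D(Q,\alpha)$ isomorphically onto $\langle A,\sigma t^{-1}\rangle$. The formula for $e(G,N)$ now follows from Theorem~\ref{B}. Each $N_t$ has a quotient of order $p$, so it is not perfect.

For the last assertion, recall that two groups between $A$ and $\Aut(A)$ are isomorphic if and only if they are conjugate in $\Aut(A)$. Also, $\Aut(G)$ is the normalizer of $G$ in $\Aut(A)$. Let $\nu(G,N)$ be the number of triples $(x,y,t)$ such that
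\begin{itemize}
\item $x$ and $y$ are commuting elements of order $p$ in $\Out(A)$;
\item the preimages of $\langle x\rangle$ and $\langle y\rangle$ in $\Aut(A)$ are isomorphic to $G$ and $N$ respectively;
\item $t\in\Aut(A)$ satisfies $t^p=1$ and $\bar t=y^{-1}x$.
\end{itemize}
There are $(p-1)|\Aut(A)|/|\Aut(G)|$ choices of $x$. By the formula just proved, each lies in $e(G,N)/2$ triples. Hence
\[
\nu(G,N)=\frac{(p-1)|\Aut(A)|}{2}\cdot\frac{e(G,N)}{|\Aut(G)|}.
\]
The bijection $(x,y,t)\mapsto(y,x,t^{-1})$ shows that $\nu(G,N)=\nu(N,G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Suppose that $D(R,\alpha)$ is perfect. Then so is its quotient $R$. As $\Out(A)$ is solvable, $c_\alpha$ is trivial, and so $D(R,\alpha)=A\times R$.

For a compatible law $R$ on $Q$ that is perfect, the pair $(R,\alpha)$ is admissible if and only if $c_\alpha$ is trivial. This says that $\overline{\alpha(x)}=x$ for all $x\in Q$, that is, $\alpha$ is a splitting of $G\to Q$. There are exactly $s$ splittings. Since $A\times R\cong A\times R'$ implies $R\cong R'$, the formula follows from Theorem~\ref{B}.
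\end{proof}

\begin{ex}
Let $A=A_6$, so that $\Out(A)\cong C_2^2$. The sets $A_6$, $S_6\setminus A_6$, $\PGL_2(9)\setminus A_6$ and $M_{10}\setminus A_6$ contain $45$, $30$, $36$ and $0$ involutions respectively. Theorem~\ref{C} gives the following values of $e(G,N)$.
\[
\begin{array}{c|cccc}
G\ \backslash\ N&S_6&\PGL_2(9)&M_{10}&A_6\times C_2\\\hline
S_6&92&0&72&60\\
\PGL_2(9)&0&92&60&72\\
M_{10}&72&60&92&0
\end{array}
\]
These agree with the values in \cite{CC,TsAS}, several of which were obtained by computer.
\end{ex}

\begin{ex}\label{O8}
Let $A=\mathrm P\Omega_8^+(3^5)$, so that $\Out(A)\cong S_4\times C_5$. By \cite{LMM}, the automorphism group of $\mathrm P\Omega^+_{2n}(q)$, where $q=r^f$ with $r$ prime, splits over its socle if $\gcd((q^n-1)/d,d,f)=1$, where $d=\gcd(4,q^n-1)$. So $\Aut(A)$ splits over $A$.

Let $G=A\rtimes(A_4\times C_5)\le\Aut(A)$. As in Example~\ref{sharp}, the factorization $A_5=A_4C_5$ shows that $e(A_4\times C_5,A_5)\ne0$. By Theorem~\ref{D}, $e(G,A\times A_5)\ne0$. So an almost simple group that is not simple can admit a perfect type.

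Next, let $G$ and $N$ be the preimages in $\Aut(A)$ of $\langle(12)\rangle$ and $\langle(12)(34)\rangle$. An involution $t$ lifting $(34)$ shows that $e(G,N)\ne0$. Since $|\Aut(N)|=2|\Aut(G)|$, Theorem~\ref{C} gives $e(N,G)=2e(G,N)$. So the factors $|\Aut(G)|$ and $|\Aut(N)|$ in that theorem cannot be omitted.
\end{ex}

\end{document}
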